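\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\yes}{\mathcal{D}_{\mathsf{YES}}}
\newcommand{\no}{\mathcal{D}_{\mathsf{NO}}}
\newcommand{\View}{\mathsf{View}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\cm}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\title{Local Computation Algorithms for Bipartite Matching:\\ The Sharp Exponent}
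\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries a \emph{local computation algorithm} (LCA) needs to report the mate of a vertex in a nearly maximum matching. For $n$-vertex bipartite graphs of maximum degree $\Delta$ and additive error $\eps n$, the answer is known to be $\Delta^{\Theta(1/\eps)}$, by a lower bound of Behnezhad, Roghani, and Rubinstein and a recent algorithm of Cohen and Roghani.

\smallskip
We determine the constant in the exponent. When $\Delta$ is large in terms of $\eps$, the complexity is $\Delta^{(1/4+o(1))/\eps}$, where $o(1)$ tends to zero with $\eps$. For a multiplicative $(1-\eps)$-approximation it is $\Delta^{(1/2+o(1))/\eps}$. This requires both a stronger lower bound and a new algorithm.

\smallskip
The additive result also holds for estimating the size of a maximum matching. Moreover, for every fixed $k$, beating the ratio $2k/(2k+1)$ by a constant takes $\Omega(\Delta^{k+1})$ queries.
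\end{abstract}

\section{Introduction}

A local computation algorithm gives access to a large solution one piece at a time, and reads only a small part of the input for each piece. Approximate maximum matching is a basic problem in this model. For any fixed accuracy, its query complexity is polynomial in the maximum degree. This paper asks for the degree of that polynomial. We recall the model and the known bounds before stating our results.

\paragraph{The LCA Model:} The model is due to Rubinfeld, Tamir, Vardi, and Xie~\cite{RTVX} and Alon, Rubinfeld, Vardi, and Xie~\cite{ARVX}. The algorithm knows the number of vertices $n$ and a degree bound $\Delta$. It may query the degree or the $i$-th neighbor of any vertex. Given a vertex, it returns the mate of that vertex or reports that there is none. All invocations share a random tape, and their answers must describe a single matching. The complexity is the worst-case number of queries in one invocation.

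Let $\mu(G)$ be the size of a maximum matching of $G$. A matching is an $(\alpha,\eps n)$-approximation if its size lies in $[\alpha\mu(G)-\eps n,\ \mu(G)]$. We use the same term for a numerical estimate in this interval.

\paragraph{Known Algorithms:} Yoshida, Yamamoto, and Ito~\cite{YYI} gave a $(1,\eps n)$-estimate with $\Delta^{O(1/\eps^2)}$ queries. Their method also gives LCAs with this exponent~\cite{LRY,FPV}. Recently, Cohen and Roghani~\cite{CR} obtained a $(1-\eps,0)$-approximate LCA for bipartite graphs with $(2\Delta)^{O(1/\eps)}$ queries. They simulate $O(\eps^{-1}\log\Delta)$ rounds of an extragradient method with constant expected branching per round, so their exponent depends on both of these hidden constants.

\paragraph{Known Lower Bounds:} Parnas and Ron~\cite{PR} showed that a constant approximation needs $\Omega(\Delta)$ queries. Behnezhad, Roghani, and Rubinstein~\cite{BRRa} showed that beating the ratio $2/3$ needs $\Delta^{1.2-o(1)}$ queries. In the work closest to ours~\cite{BRR}, the same authors proved that a $(1,\eps n)$-approximation needs $\Delta^{\Omega(1/\eps)}$ queries on bipartite graphs, for $\eps\le 0.01$ and $\log^4 n\le\Delta\le n^\eps$. The exponent obtained in their proof is $1/(14\eps)$. They later proved an almost quadratic bound for dense graphs~\cite{BRRb}, a regime that we do not consider.

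Together, \cite{BRR} and \cite{CR} determine the exponent for bipartite graphs up to a constant factor.

\paragraph{Our Contribution:} We determine the exponent up to a lower-order term.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le 1/7$. Let $\Delta$ be sufficiently large in terms of $\eps$, and let $n\ge\Delta^{1/\eps+3}$. Let $Q$ be the least complexity of an LCA that, on every $n$-vertex bipartite graph of maximum degree at most $\Delta$, computes a $(1,\eps n)$-approximate matching with probability at least $0.51$. Then
\[
\Delta^{\frac1{4\eps}-1}\ \le\ Q\ \le\ \Delta^{\frac1{4\eps}+O(\eps^{-6/7})}.
\]
The same bounds hold for $(1,\eps n)$-estimates of $\mu(G)$. For $(1-\eps,0)$-approximate LCAs, they hold with $\frac1{2\eps}$ in place of $\frac1{4\eps}$.
\end{theorem}

The theorem combines two results. The first is a lower bound in which $\eps$ need not be constant.

\begin{theorem}\label{thm:lower}
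There is an absolute constant $C$ such that the following holds for all integers $k\ge1$, $\Delta\ge Ck^3\log(2k)$, and $n\ge\Delta^{2k+4}$. If $\eps\le 1/(4k+3)$, then every LCA or size estimator that gives a $(1,\eps n)$-approximation with probability at least $0.51$ on $n$-vertex bipartite graphs of maximum degree at most $\Delta$ has complexity at least
\[
\left(\frac{\Delta}{Ck^3\log(2k)}\right)^{k+1}.
\]
Moreover, for fixed $k$ and $\alpha>\frac{2k}{2k+1}$, there is $\eps>0$ such that an $(\alpha,\eps n)$-approximation needs $\Omega(\Delta^{k+1})$ queries.
\end{theorem}

The largest admissible $k$ gives the exponent $k+1=\lfloor\frac1{4\eps}+\frac14\rfloor$. In the range of~\cite{BRR} we have $k\le\log n\le\Delta^{1/4}$, so Theorem~\ref{thm:lower} recovers their bound throughout that range. It also applies when $\Delta$ does not grow with $n$. The second result shows that the constant $1/4$ cannot be raised on bipartite graphs.

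\begin{theorem}\label{thm:upper}
Fix $0<\eps\le1/2$ and let $\Delta$ be sufficiently large in terms of $\eps$. There is an LCA of complexity $\Delta^{\frac1{2\eps}+O(\eps^{-6/7})}$, independent of $n$, that computes a $(1-\eps,0)$-approximate matching with probability at least $0.99$ on every bipartite graph of maximum degree at most $\Delta$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:upper} sharpens~\cite{CR} only for large $\Delta$, whereas their algorithm works for all $\Delta\ge2$. We do not determine the second-order term of the exponent, or the leading constant for non-bipartite graphs.
\end{remark}

\paragraph{Implications for Fixed Ratios:} Taking $k=1,2$ in Theorem~\ref{thm:lower} shows that beating $2/3$ costs $\Omega(\Delta^2)$ queries and beating $4/5$ costs $\Omega(\Delta^3)$ queries, once $n$ is a large enough power of $\Delta$.

\paragraph{Paper Organization:} Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} lists the tools that we use. Sections~\ref{sec:dist}--\ref{sec:indist} prove Theorem~\ref{thm:lower}. Sections~\ref{sec:alg}--\ref{sec:ratio} can be read independently and prove Theorem~\ref{thm:upper}. Theorem~\ref{thm:main} is derived at the end.

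\section{A High-Level Overview of Our Bounds}\label{sec:overview}

This section is informal, and the proofs do not rely on it.

\subsection{The Lower Bound}

We use the architecture of~\cite{BRR}: a layered core, a hierarchy of \emph{delusive vertices}, and a reduction to a \emph{label guessing game} on trees. The core is a blown-up path with $4k+2$ layers of $N$ vertices. Its matching number changes by about $N$ according to whether the two middle layers are joined, and these layers are $k$ levels away from either end. If each level costs a factor of $\Delta$, as the overview of~\cite{BRR} anticipates, then the exponent is about $1/(4\eps)$.

Our addition is an analysis of the game that loses nothing in the exponent. We evaluate the hidden labels lazily, one level at a time. A request for level $i-1$ creates a request for level $i$ at the parent with probability about $1/\Delta$. A request for level $i$ climbs the tree until it meets a delusive vertex. The expected number of requests therefore drops by almost a factor of $\Delta$ per level, for any adaptive algorithm.

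\subsection{The Algorithm}

\paragraph{Step 1 --- Boosting Violated Edges:} We grow a sparse subgraph $H$ by sampling edges, initially with probability $1/\Delta$. We keep a fractional vertex cover of $H$ and raise the probabilities of the edges that it violates. This reweighting idea goes back to Clarkson~\cite{Cla}, and Assadi~\cite{Ass} used it for matching in streams.

Call a boost by a factor of $\Delta$ one unit of \emph{time}. Each edge can be boosted for about one unit. A cover of size $(1-\eps)\mu(G)$ has total violation at least $\eps\mu(G)$ on a maximum matching $M^*$. Thus $1/\eps$ units of time suffice.

\paragraph{Step 2 --- Paying Only for the Boost:} We simulate $c$ units of time with $\Delta^{c+O(1)}$ queries. To do this, we recompute the cover only $\mathrm{poly}(\log\log\Delta)$ times. In between, we run a peeling process with recursive sampling, in the spirit of~\cite{PR} and of Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos~\cite{KMNT}. A step that boosts by a factor of $K$ multiplies the cost by only slightly more than $K$.

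\paragraph{Step 3 --- Gaining a Factor of Two:} The main difficulty is to reduce the time from $1/\eps$ to $1/(2\eps)$. We use the cover that minimizes $s\sum_v y_v+\frac12\sum_v y_v^2$, where $s$ grows with time. We split each violation $W$ as $W\le\frac14+W^2$. The first term is charged to the boosting time of the edge, and the second to the growth of the regularized optimum.

The reason for the second charge is that a violation can stay on an edge of $M^*$ for only one unit of time, so it has to travel along an augmenting path. Each time it advances, it changes two coordinates of $y$ by $W$. By strong convexity this should raise the optimum by $W^2$. Violations can also split, merge, pause, and turn back. Lemma~\ref{lem:path} shows that none of this changes the constant.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} We write $z_+=\max(z,0)$, $|y|=\sum_v y_v$, and $\|\cdot\|$ for the Euclidean norm. For a vector $x$ on edges, $x(v)=\sum_{e\ni v}x_e$. A \emph{cover} of a graph is a vector $y\ge0$ with $y_u+y_v\ge1$ for every edge $uv$. The \emph{violation} of a pair $uv$ under $y$ is $(1-y_u-y_v)_+$.

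\paragraph{Probabilistic and graph-theoretic tools:} We use the following standard facts.

\begin{proposition}[Chernoff Bounds]\label{prop:chernoff}
Let $X$ be hypergeometric or a sum of independent Bernoulli variables. Then $\Pr[X\le\E X/2]\le\ee^{-\E X/8}$, and $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\E X$.
\end{proposition}

\begin{proposition}[K\"onig; Birkhoff]\label{prop:konig}
A bipartite graph $G$ has a vertex cover of size $\mu(G)$. If $x\ge0$ satisfies $x(v)\le1$ for all $v$, then some random matching of $G$ contains each edge $e$ with probability $x_e$.
\end{proposition}

\paragraph{Algorithmic tools:} We apply the next two results only to graphs of very small degree.

\begin{proposition}[Projected Gradient {\cite[Theorem 3.1]{BT}}]\label{prop:gradient}
Let $g$ be concave with an $\ell$-Lipschitz gradient, and let $x^*$ maximize $g$ over $x\ge0$. After $R$ iterations of $x\leftarrow(x+\nabla g(x)/\ell)_+$ from $x=0$, we have $g(x^*)-g(x)\le\ell\|x^*\|^2/(2R)$.
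\end{proposition}

\begin{proposition}[{\cite[Theorem 8.2]{FPV}}, based on \cite{YYI}]\label{prop:fpv}
For graphs $H$ of maximum degree at most $d$, there is an LCA that reads $(d+1/\zeta)^{O(1/\zeta^2)}$ adjacency lists per invocation in the worst case and computes a matching of expected size at least $(1-\zeta)\mu(H)$.
\end{proposition}

\section{The Hard Distribution and its Properties}\label{sec:dist}

Let $k\ge1$ and $1/\beta\ge2$ be integers. Set
\[
\gamma=\frac{\beta}{8k^2},\qquad \rho=4k\gamma,\qquad \zeta=\frac{\beta}{2k+1},\qquad \lambda=\lceil24\ln(\ee/\zeta)\rceil,\qquad p=\frac\lambda\Delta .
\]
In Sections~\ref{sec:dist}--\ref{sec:indist} we assume that
\begin{equation}\label{eq:range}
\Delta\ge2\lambda/\gamma\qquad\text{and}\qquad n\ge\Delta^{2k+4}.
\end{equation}

\paragraph{The vertex set:} Let $N$ be the largest multiple of $\gamma^{-2}$ with $(4k+2+\beta)N\le n$. Each side of the graph has classes labeled $A_0,\dots,A_k$ and $B_1,\dots,B_k$ of $N$ vertices each. It also has delusive classes labeled $D_1,\dots,D_k$ of $\rho N$ vertices each. The remaining vertices are isolated and have label $O$. There are fewer than $7k\gamma^{-2}\le\beta N$ of them, so
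\begin{equation}\label{eq:n}
n\le(4k+2+2\beta)N\le7kN .
\end{equation}
The \emph{level} of a label is its index, and $O$ has level $0$. A vertex with label $A_0$ has $\lambda$ ports. Every vertex of positive level has $\Delta$ ports.

\paragraph{The edge set:} Define symmetric weights on pairs of labels by
\begin{align*}
\omega(A_{i-1},B_i)&=p,\qquad \omega(A_i,B_i)=1-p-i\gamma &&(1\le i\le k),\\
\omega(A_i,D_j)&=\omega(B_i,D_j)=\gamma &&(1\le j\le i\le k),\\
\omega(D_i,D_j)&=\gamma\rho &&(i\ne j).
\end{align*}
In $\yes$ we also set $\omega(A_k,A_k)=p$. In $\no$ we instead increase $\omega(A_k,D_k)$ by $p$. In both cases, we choose $\omega(D_j,D_j)$ so that the row of $D_j$ sums to $\rho$. All other weights are zero. Since $k\gamma\le1/16$ and $p\le\rho/8$,
\[
\omega(D_j,D_j)\ge\rho-(k-1)\gamma\rho-2k\gamma-p\ge\gamma\rho .
\]
A class with label $a$ has exactly $N\Delta\sum_b\omega(a,b)$ ports. Pair the left ports with the right ports uniformly at random, subject to having $N\Delta\,\omega(a,b)$ pairs between the left class $a$ and the right class $b$ for all $a,b$. These numbers are integers. Give the vertices uniformly random IDs, list neighbors in port order, and delete repeated entries to obtain a simple graph.

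Let $P(a,b)=\omega(a,b)/\sum_{b'}\omega(a,b')$ for $a\ne O$. The next observation follows directly from the weights.

\begin{observation}\label{obs:chain}
Let $a$ have level $\ell\ge1$. Then $P(a,D_j)=\gamma$ for $j<\ell$, and $P(a,D_\ell)\ge\gamma$. The only other transition to a lower level is $P(B_\ell,A_{\ell-1})=p$. The rows of $P$ under $\yes$ and $\no$ differ only at level $k$, and there by at most $p/\rho$ in total variation.
\end{observation}

\begin{lemma}\label{lem:gap}
Under $\no$, we always have $\mu(G)\le(2k+\beta)N$. Under $\yes$, we have $\mu(G)\ge(2k+1-\beta)N$ with probability at least $1-10^{-3}$.
\end{lemma}

\begin{proof}
Under $\no$, the classes $B_i$ and $D_i$ form a vertex cover of size $(2k+\beta)N$.

Under $\yes$, the label pairs $(A_{i-1},B_i)$, $(B_i,A_{i-1})$, and $(A_k,A_k)$ give $2k+1$ disjoint pairs of classes. By symmetry, each pair is joined by a uniformly random set of $\lambda N$ disjoint pairs of ports. It suffices to find a matching of size $(1-\zeta)N$ in each.

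If there is none, Proposition~\ref{prop:konig} gives sets $X,Y$ in the two classes with no edge between them and $|X|+|Y|>(1+\zeta)N$. Let $x=|X|\le|Y|$. Then $x>\zeta N$, $|Y|\ge N/2$, and $Y$ omits fewer than $x$ vertices of its class. So there are at most $2(\ee/\zeta)^{2x}$ choices of $(X,Y)$ for each $x$.

Fix one choice. The number of ports of $X$ used by the $\lambda N$ pairs is hypergeometric with mean $\lambda x$. It is at least $\lambda x/2$ except with probability $\ee^{-\lambda x/8}$. In that case, all their partners avoid $Y$ with probability at most $2^{-\lambda x/2}$. The total failure probability is therefore at most
\[
(2k+1)\sum_{x>\zeta N}4(\ee/\zeta)^{2x}\ee^{-\lambda x/8}\le7(2k+1)\ee^{-\zeta N}\le10^{-3}.\qedhere
\]
\end{proof}

\section{A Reduction to the Label Guessing Game}\label{sec:game}

In the game, a player grows a rooted forest with hidden labels. A move creates either a new root or a new child of a vertex whose label is not $O$. The label of a root is distributed as the label of a uniform vertex of $G$. A child of a vertex with label $a$ gets an independent label from $P(a,\cdot)$.

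Let $\pi_i(v)$ be the label of $v$ if its level is at most $i$, and $*$ otherwise. The player sees only $\pi_0(v)$ for each vertex $v$. Put
\[
Q_0=10^{-3}\left(\frac{\gamma}{2p}\right)^{k+1}.
\]

\begin{lemma}\label{lem:game}
For every algorithm with $Q\le Q_0$ queries, there is a player with at most $2Q$ moves whose output is within total variation distance $10^{-4}$ of the algorithm's output, under each of $\yes$ and $\no$.
\end{lemma}

\begin{proof}
Call a vertex \emph{named} once its ID appears in a query or an answer. We generate the graph lazily. When a vertex is first named, we privately expose the partners of all its ports. Call a vertex \emph{touched} if it is named or has an exposed port. There are at most $q=4Q\Delta$ touched vertices and at most $q$ exposures, where the choice of a vertex for an unseen ID also counts as an exposure.

Compare this with an ideal process in which every exposure creates a fresh vertex. Its label is drawn as in the game, and a child is entered through a uniform port. Consider exposing a port of class $a$. The label of its partner is proportional to the remaining pair counts. The class has at least $\rho N$ ports, of which at most $q$ are used, so this law is within $q/(\rho N)$ of $P(a,\cdot)$. Given its class, the partner is a uniform unused port. It belongs to a touched vertex with probability at most $q/(\rho N)$. Similarly, an unseen ID can be coupled with a uniform vertex of $G$, which is touched with probability at most $q/n$.

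Hence the two processes agree except with probability $2q^2/(\rho N)$. By \eqref{eq:range} and \eqref{eq:n}, we have $q^2\le16\cdot10^{-6}\gamma n$ and $\rho N\ge\gamma n/2$, so this probability is below $10^{-4}$.

While the processes agree, no named vertex has a repeated neighbor. A player can simulate the ideal process with one move per named vertex. Degrees are determined by $\pi_0$, and the player draws the IDs and entry ports itself.
\end{proof}

\section{Indistinguishability of the Two Distributions}\label{sec:indist}

\begin{lemma}\label{lem:indist}
For any player with at most $Q'$ moves, the views under $\yes$ and $\no$ have total variation distance at most $Q'\cdot(2p/\rho)\cdot(2p/\gamma)^k$.
\end{lemma}

\begin{proof}
We generate the labels from coins, and then read the coins only when they are needed.

\paragraph{Generating labels:} Each non-root vertex has a random seed and independent coins with
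\[
\Pr[\cs_j=1]=\frac{p}{1-(j-1)\gamma}\le2p,\qquad \Pr[\cm_j=1]=\frac{\gamma}{1-(j-1)\gamma}\ge\gamma\qquad(1\le j\le k),
\]
and $\Pr[\cs_{k+1}=1]=2p/\rho$. If its parent has label $a$ of level $\ell$, we scan $\cs_1,\cm_1,\dots,\cs_\ell,\cm_\ell$ in this order. We stop with label $D_j$ at a coin $\cm_j=1$. We stop with label $A_{j-1}$ at a coin $\cs_j=1$, provided that $a=B_j$.

The scan outputs each $D_j$ with $j<\ell$ with probability $\gamma$, and $D_\ell$ with probability at most $\gamma$. If $a=B_\ell$, it outputs $A_{\ell-1}$ with probability $p$. If the scan does not stop, we use the seed to draw from the residual law that makes the overall law equal to $P(a,\cdot)$. By Observation~\ref{obs:chain}, this residual law exists and is supported on levels at least $\ell$.

For $\ell<k$, the residual law is the same under both distributions. For $\ell=k$, the two residual laws are within $2p/\rho$ of each other, because the scan stops with probability at most $k\gamma+p\le1/2$. We can thus write each as a mixture of a common law, used when $\cs_{k+1}=0$, and another law, used when $\cs_{k+1}=1$. We couple the two games by using the same root labels, coins, seeds, and player randomness.

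\paragraph{Lazy evaluation:} For $0\le i\le k$, the procedure $\View(v,i)$ computes $\pi_i(v)$. It is executed at most once, and later calls reuse its result. For a root, it reads the label. For a vertex $v$ with parent $u$, it does the following.
\begin{enumerate}
\item Read the seed of $v$, its coin $\cs_{i+1}$, and its coin $\cm_i$ if $i\ge1$.
\item If $\cm_1=\dots=\cm_i=0$, call $\View(u,i)$.
\item If $\cm_1=\dots=\cm_i=0$ and $\cs_{i+1}=1$, call $\View(u,i+1)$ when $i<k$. When $i=k$, raise an \emph{alarm} and end the game.
\end{enumerate}
Each move calls $\View(v,0)$ on the new vertex. By induction, $\View(v,i)$ is called only after $\View(v,i-1)$ has finished.

We claim that, without an alarm, the values read determine $\pi_i(v)$ by the same rule in both games. Let $j$ be the least index at most $i$ with $\cm_j=1$, and let $j=i+1$ if there is none. Then $\View(v,j-1)$ has obtained $\pi_{j-1}(u)$, and also $\pi_j(u)$ if $\cs_j=1$. There are two cases.
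\begin{itemize}
\item Suppose $u$ has level at most $j-1$. Then its label is known and all the coins in the scan have been read. If its level is $k$, then $j=k+1$ and $\cs_{k+1}=0$. So the label of $v$ is determined.
\item Suppose $u$ has level at least $j$. Then the scan reaches $\cs_j$. If $\cs_j=1$ and $\pi_j(u)=B_j$, then $v$ has label $A_{j-1}$. Otherwise, $v$ has label $D_j$ if $j\le i$, and has level greater than $i$ if $j=i+1$.
\end{itemize}
This proves the claim, so the two views coincide unless the alarm is raised.

\paragraph{Counting executions:} Let $n_i\le Q'$ be the expected number of executions of $\View(\cdot,i)$. When $\View(v,i)$ starts, the coins $\cm_i$ and $\cs_{i+1}$ of $v$ are independent of everything read so far. For $i\ge1$, every execution at level $i$ is triggered by an execution at level $i$ that read $\cm_i=0$, or by one at level $i-1$ that read $\cs_i=1$. An execution triggers at most one of each kind. Therefore
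\[
n_i\le(1-\gamma)n_i+2p\,n_{i-1}.
\]
It follows that $n_k\le(2p/\gamma)^kQ'$. The alarm has probability at most $(2p/\rho)n_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\rho\ge4\gamma$, Lemmas~\ref{lem:game} and~\ref{lem:indist} show that $Q_0$ queries distinguish $\yes$ from $\no$ with advantage at most $10^{-3}$.

Take $\beta=1/(20k)$. Then $2\lambda/\gamma=O(k^3\log(2k))$, so \eqref{eq:range} holds if $C$ is large, and $Q_0\ge(\Delta/O(k^3\log(2k)))^{k+1}$. By \eqref{eq:n}, the gap in Lemma~\ref{lem:gap} exceeds $\eps n$ by
\[
(1-2\beta)N-\eps n\ge\frac{1-(8k+8)\beta}{4k+3}\,N=\Omega(n/k^2).
\]
An estimator with success probability $0.51$ thus has advantage more than $0.01$, so it makes more than $Q_0$ queries. Given an LCA, we run it on $O(k^4)$ uniform vertices. With probability $1-10^{-3}$, this estimates the size of its matching to within a third of the margin above, which again gives advantage more than $0.01$. The factor $O(k^4)$ is absorbed in $C^{k+1}$.

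For the last statement, choose constants $\beta$ and $\eps$ with $\alpha(2k+1-\beta)-7k\eps>2k+2\beta$ and argue in the same way. Now $Q_0=\Omega(\Delta^{k+1})$, and a constant number of sampled vertices suffices.
\end{proof}

\section{The Algorithm and its Properties}\label{sec:alg}

We now turn to Theorem~\ref{thm:upper}. Fix a bipartite graph $G$, a maximum matching $M^*$, and $\mu=|M^*|$. This section describes a global process that builds a sparse subgraph $H$ of $G$.

\subsection{Regularized Covers}

For $s>0$, let
\[
F_s(y)=s|y|+\tfrac12\|y\|^2,\qquad \Phi_s(H)=\min\{F_s(y): y\text{ is a cover of }H\}.
\]
We call the unique minimizer the \emph{$s$-cover} of $H$. Its entries lie in $[0,1]$, since truncating at $1$ preserves feasibility. Proposition~\ref{prop:konig} gives
\begin{equation}\label{eq:phi}
0\le\Phi_s(H)\le(s+\tfrac12)\mu(H).
\end{equation}

\begin{lemma}\label{lem:kkt}
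Let $y$ be the $s$-cover of $H$. There is a vector $x\ge0$, supported on edges $uv$ of $H$ with $y_u+y_v=1$, such that $\xi_v:=s+y_v-x(v)\ge0$ for all $v$ and, for every $y'$,
\begin{equation}\label{eq:kkt}
F_s(y')-F_s(y)=\tfrac12\|y'-y\|^2+\sum_{uv\in H}x_{uv}(y'_u+y'_v-1)+\sum_v\xi_vy'_v .
\end{equation}
All three terms on the right are nonnegative if $y'$ is a cover of $H$.
\end{lemma}

\begin{proof}
Let $x$ and $\xi$ be Lagrange multipliers for the edge constraints and for $y\ge0$. Stationarity gives $s+y_v=x(v)+\xi_v$. Substitute this into
\[
F_s(y')-F_s(y)=\tfrac12\|y'-y\|^2+\sum_v(s+y_v)(y'_v-y_v)
\]
and use complementary slackness.
\end{proof}

\begin{lemma}\label{lem:localcover}
Let $H\subseteq G$ have maximum degree at most $d$ and $s$-cover $y$. For each $R\ge1$, there is a deterministic rule that computes a value $\hat y_v$ from the adjacency lists within distance $R$ of $v$ in $H$, such that $\|\hat y-y\|^2\le2d(s+1)^2\mu/R$.
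\end{lemma}

\begin{proof}
The Lagrangian $\mathcal L(z,x)=F_s(z)+\sum_{uv}x_{uv}(1-z_u-z_v)$ is minimized over $z\ge0$ at $z(x)_v=(x(v)-s)_+$. Its minimum is $g(x)=\sum_ex_e-\frac12\|z(x)\|^2$, whose gradient is $2d$-Lipschitz. The multiplier $x^*$ of Lemma~\ref{lem:kkt} maximizes $g$ over $x\ge0$, with value $F_s(y)$. Since $x^*(v)\le s+1$ and $H$ has a vertex cover of size $\mu$, we have $\|x^*\|^2\le(s+1)^2\mu$.

Let $x$ be the $R$-th iterate in Proposition~\ref{prop:gradient} and put $\hat y=z(x)$. Each iteration updates an edge from the edges that meet it, which gives the locality. By strong convexity,
\[
g(x^*)\ge\mathcal L(y,x)\ge g(x)+\tfrac12\|y-\hat y\|^2 ,
\]
and the error bound follows from Proposition~\ref{prop:gradient}.
\end{proof}

\subsection{The Boosting Process}

\paragraph{Parameters:} The following parameters depend only on $\eps$:
\begin{gather*}
\delta=\frac1{\max\{100,\lceil\eps^{-1/7}\rceil\}},\qquad \theta=\frac{1-25\delta}{1+26\delta}\ge\frac12,\qquad L=\delta^{-3},\qquad L_0=\delta^{-6},\\
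s_j=\delta^{-5}+j\theta L,\qquad J=\left\lceil\frac{1/2+30\delta}{\eps\theta L}\right\rceil,\qquad c=L_0+JL .
\end{gather*}
With absolute hidden constants,
\begin{equation}\label{eq:c}
c\le\frac1{2\eps}+O(\delta/\eps+\delta^{-6})=\frac1{2\eps}+O(\eps^{-6/7}).
\end{equation}
From now on, asymptotic notation refers to $\Delta\to\infty$ with $\eps$ fixed, uniformly in $G$. Set
\[
\Lambda=\lceil(\ln\ln\Delta)^2\rceil,\qquad K=\Lambda^c,\qquad m=K^2,\qquad d=8\Lambda Kcm,\qquad R=K^5 .
\]
These five quantities are $\mathrm{poly}(\log\log\Delta)$. Finally, let $T_0=\lceil(\log_K\Delta)/m\rceil$ and $T=cmT_0=O(\log\Delta)$.

\paragraph{The process:} There are \emph{phases} $0,1,\dots,J$. Phase $0$ has $L_0m$ \emph{stages} and every other phase has $Lm$ stages. Each stage has $T_0$ \emph{steps}, and we number the steps $1,\dots,T$ across all stages. The shared tape provides independent uniform values $r_t(e)\in[0,1]$. Initially $H$ is empty and every edge of $G$ has weight $1/\Delta$. A stage of phase $j$ runs as follows.
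\begin{enumerate}
\item Compute $\hat y$ by Lemma~\ref{lem:localcover} for the current $H$ and $s=s_j$. \emph{Select} every edge $uv$ of $G$ with $\hat y_u+\hat y_v<1-3/\Lambda$. Declare all vertices unfrozen.
\item Run $T_0$ steps. At the start of step $t$, let $w_t$ be the weights, and let $\cA_t$ be the set of selected edges with both endpoints unfrozen.
\begin{enumerate}
\item Sample $S_t=\{e\in\cA_t:r_t(e)\le w_t(e)\}$.
\item Freeze the endpoints of $S_t$ and the vertices that \emph{overflow} at step $t$ (Definition~\ref{def:overflow}). A vertex that is still unfrozen \emph{survives} step $t$.
\item Add to $H$ the edges of $S_t$ with no overflowing endpoint. The other edges of $S_t$ are \emph{lost}.
\item Multiply by $K$ the weight of each edge of $\cA_t$ whose endpoints both survive.
\end{enumerate}
\item Divide all weights by $2TK$.
\end{enumerate}

For steps $i\le t$, define the \emph{candidate list}
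\[
C_{i,t}(v)=\{e\ni v: r_t(e)\le K^{t-i}w_i(e)\}.
\]
Since $w_{i+1}\le Kw_i$, these lists shrink as $i$ grows. They all contain the edges of $S_t$ at $v$.

\begin{definition}[Overflow]\label{def:overflow}
A vertex $v$ that is unfrozen at the start of step $t$ overflows at step $t$ if either of the following holds:
\begin{itemize}
\item[(i)] $|C_{i,t}(v)|>8\Lambda K^{t-i}$ for some step $i\le t$ that begins a stage;
\item[(ii)] $|C_{i,t}(v)\cap\cA_i|>8\Lambda K^{t-i}$ for some step $i<t$ that $v$ survived.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:degree}
Each stage adds at most $8\Lambda K$ edges at any vertex. Hence $H$ always has maximum degree at most $d$.
\end{observation}

\begin{proof}
A vertex meets $S_t$ in at most one step $t$ of a stage. If it does not overflow at that step, apply (i) with $i=t$ when $t$ begins the stage, and (ii) with $i=t-1$ otherwise.
\end{proof}

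We say that an edge is \emph{pushed} in a stage if its weight is multiplied in all $T_0$ steps.

\begin{claim}\label{clm:pushed}
Every edge is pushed in at most $m$ stages.
\end{claim}

\begin{proof}
An edge of $\cA_t$ with weight at least $1$ is sampled, so weights never exceed $K$. An edge pushed $m+1$ times would end with weight at least $\Delta^{1/m}(2TK)^{-cm}$. This exceeds $K$ for large $\Delta$.
\end{proof}

\begin{claim}\label{clm:overflow}
Over the whole process, the expected number of lost edges and the expected number of overflows at vertices of $M^*$ are both $o(1)\mu$.
\end{claim}

\begin{proof}
Let $a_t(v)$ be the total $w_t$-weight of the edges of $\cA_t$ at $v$. Let $\alpha_t(v)$ be the maximum of $1$ and the values $a_i(v)$ over steps $i<t$ that $v$ survived. Both are determined by $r_1,\dots,r_{t-1}$. Given this history, $v$ survives step $t$ with probability at most $\ee^{-a_t(v)}$. Summing over steps gives
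\begin{equation}\label{eq:alpha}
\Pr[\alpha_t(v)>\Lambda]\le T\ee^{-\Lambda},\qquad \E\alpha_t(v)\le T,\qquad \E\big[\alpha_t(v)\mathbf 1_{\alpha_t(v)>\Lambda}\big]\le\ee^{-\Lambda}\sum_{i<t}\E a_i(v).
\end{equation}

At the start of each stage up to step $t$, the total weight at $v$ is at most $\alpha_t(v)$. Indeed, it is at most $1$ initially. It grows only in steps $i$ that $v$ survives, and then by at most $Ka_i(v)\le K\alpha_t(v)$. The division by $2TK$ restores the bound. It also follows that $a_t(v)\le K\alpha_t(v)$. Since $G$ has a vertex cover of size $\mu$, we obtain $\sum_v\E a_t(v)\le2KT\mu$.

Now fix a history with $\alpha_t(v)\le\Lambda$. Each count in Definition~\ref{def:overflow} is a sum of independent indicators with mean at most $\Lambda K^{t-i}$. By Proposition~\ref{prop:chernoff}, $v$ overflows at step $t$ with probability at most $2T\ee^{-\Lambda}$. This remains true given $r_t(e)$ for any one edge $e$, because the other edges must still contribute at least $6\Lambda K^{t-i}$.

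Thus a fixed vertex overflows at step $t$ with probability at most $3T\ee^{-\Lambda}$. By \eqref{eq:alpha}, the expected number of edges lost at step $t$ is at most
\[
\sum_v\E\Big[a_t(v)\big(\mathbf 1_{\alpha_t(v)>\Lambda}+2T\ee^{-\Lambda}\big)\Big]=O(K^2T^2\ee^{-\Lambda})\mu .
\]
Sum over $t$ and note that $K^2T^3\ee^{-\Lambda}=o(1)$.
\end{proof}

The \emph{exact cover} of a stage in phase $j$ is the $s_j$-cover of $H$ at the start of that stage. We measure violations with respect to it. Define
\[
\cE_j=\frac1m\sum_{\text{stages of phase }j}\ \ \sum_{e\in M^*\text{ not pushed in the stage}}(\text{violation of }e),\qquad \cE=\sum_{j=0}^J\cE_j .
\]

\begin{lemma}\label{lem:error}
$\E[\cE]=o(1)\mu$.
\end{lemma}

\begin{proof}
Consider a stage with parameter $s$ and exact cover $y$. Call $v$ \emph{bad} if $|\hat y_v-y_v|>1/\Lambda$. By Lemma~\ref{lem:localcover}, there are $O(\Lambda^3/K^2)\mu$ bad vertices. An edge of $M^*$ that is not pushed has violation at most $5/\Lambda$, or has a bad endpoint, or has an endpoint that freezes. There are $cm$ stages, so the first two cases contribute $o(1)\mu$ to $\cE$.

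A vertex that freezes either overflows, meets a lost edge, or meets an added edge. By Claim~\ref{clm:overflow}, it remains to show that the numbers of added edges sum to $o(m)\mu$ over all stages.

By Observation~\ref{obs:degree}, a stage adds $O(\Lambda^4/K)\mu=o(1)\mu$ edges at bad vertices. Suppose that it adds $h$ other edges. Each of them has violation at least $1/\Lambda$. Let $y'$ be the $s$-cover of $H$ after the stage. It covers these edges, so Observation~\ref{obs:degree} and \eqref{eq:kkt} give
\[
\frac{h}{2\Lambda^2}\le8\Lambda K\|y'-y\|^2\le16\Lambda K\big(F_s(y')-F_s(y)\big).
\]
The right side telescopes within a phase. By \eqref{eq:phi}, the values $h$ sum to $O(\Lambda^3K)\mu=o(m)\mu$.
\end{proof}

\section{A Local Simulation of the Process}\label{sec:local}

\begin{lemma}\label{lem:cost}
For every setting of the random tape, the neighbors of any vertex in the final graph $H$ can be listed with $\Delta^{c+2+o(1)}$ queries to $G$.
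\end{lemma}

\begin{proof}
We describe a procedure $\Step(v,t)$. It reports whether $v$ survives step $t$ and whether $v$ overflows at step $t$. If $v$ does not overflow, it also lists the edges of $S_t$ at $v$.

First, observe how covers are evaluated with this procedure. To list the edges of $H$ at $v$ after step $i$, call $\Step(v,t')$ for all $t'\le i$, and check the other endpoint of each returned edge for an overflow. This takes at most $9T\Lambda K$ calls. Hence one entry of $\hat y$, in a stage that begins at step $i+1$, takes at most $Z=9T\Lambda Kd^{R+1}$ calls to steps at most $i$. In the first stage, $\hat y=0$.

If $t$ does not begin a stage, $\Step(v,t)$ first calls $\Step(v,t-1)$ and returns at once if $v$ is already frozen. In all other cases it reads the adjacency list of $v$. For $i=1,\dots,t$, it then maintains $C_{i,t}(v)$, together with the weight $w_i$ of each candidate and its membership in $\cA_i$, as follows.
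\begin{itemize}
\item If $i$ begins a stage, test condition (i). Then evaluate $\hat y$ at $v$ and at the other endpoint of each candidate. This identifies the candidates in $\cA_i$.
\item If $i<t$, call $\Step(v,i)$. If $v$ survives, test condition (ii), and then call $\Step(u,i)$ for each $uv\in C_{i,t}(v)\cap\cA_i$. This identifies the candidates whose weights are multiplied. Within a stage, these are exactly the candidates in $\cA_{i+1}$. We thus obtain $w_{i+1}$ on the candidates, and hence $C_{i+1,t}(v)$.
\end{itemize}
If a tested condition holds, the procedure stops and reports an overflow. Otherwise it returns $C_{t,t}(v)\cap\cA_t$, and $v$ survives exactly when this set is empty.

Let $Q_t$ be the largest number of adjacency lists read by a call to a step at most $t$. Put $z_i=Z+1$ if step $i$ ends a stage, and $z_i=1$ otherwise. The tests ensure that
\[
Q_t\le1+10\Lambda\sum_{i<t}z_iK^{t-i}Q_i .
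\]
By induction, $Q_t\le K^t\prod_{i<t}(1+10\Lambda z_i)$. Therefore
\[
Q_T\le K^T\,(11\Lambda)^T\,(Z+1)^{cm}.
\]
Since $K^{mT_0}\le\Delta K^m$, the first factor is $\Delta^{c+o(1)}$. Since $K=\Lambda^c$, the second is $\Delta^{1+o(1)}$. The third is $\exp(\mathrm{poly}(\log\log\Delta))=\Delta^{o(1)}$. Each list costs at most $\Delta+1$ queries, and listing the neighbors in $H$ takes $\Delta^{o(1)}$ calls.
\end{proof}

\section{The Approximation Ratio}\label{sec:ratio}

We now show that $H$ contains a large matching. The lemmas in this section hold for every setting of the random tape.

\subsection{Violations Along a Path}

The next lemma concerns a profile on a path that changes over time and has fixed end values. It says that if the drop of the profile cannot rest on any link for long, then the profile must move.

\begin{lemma}\label{lem:path}
For $t\in\R$, let $f_t:\{0,1,\dots,2\ell+1\}\to[0,1]$ be piecewise constant in $t$, with finitely many pieces. Suppose that $f_t(0)=a$ and $f_t(2\ell+1)=b$ for all $t$. For $1\le i\le2\ell+1$, let $P_i\subseteq[0,L]$ have measure $|P_i|\le1$, with $P_i=\emptyset$ for odd $i$. Put
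\[
U=\sum_i\int_{[0,L]\setminus P_i}\big(f_t(i-1)-f_t(i)\big)_+\,dt,\qquad
\cV=\frac{\delta^2}4\iint_{\R^2}\ee^{-\delta|t-t'|}\|f_t-f_{t'}\|^2\,dt\,dt' .
\]
Then
\[
(1-25\delta)L(a-b)\le\tfrac14\sum_i|P_i|+\cV+13U .
\]
\end{lemma}

\begin{proof}
We may assume that $h=a-b>0$.

\paragraph{Making the profile monotone:} Let $g_t$ be the Euclidean projection of $f_t$ onto the convex set of nonincreasing sequences from $a$ to $b$. Then $\|g_t-g_{t'}\|\le\|f_t-f_{t'}\|$. The drops $W_t(i)=g_t(i-1)-g_t(i)$ are nonnegative and sum to $h$.

If $W_t(i)>0$, then $g_t(i-1)\le f_t(i-1)$. Otherwise $i-1\ne0$, and lowering $g_t(i-1)$ slightly would give a closer feasible sequence. In the same way, $g_t(i)\ge f_t(i)$. Hence $W_t(i)\le(f_t(i-1)-f_t(i))_+$.

Split $W=X+Y$, where $X_t(i)=W_t(i)\mathbf 1_{t\in P_i}$. Then $\int_0^L\sum_iY_t(i)\,dt\le U$. Let $I=\int\|X_t\|^2dt$, and note that $I\le Lh$. Using $X\le\frac14+X^2$ on the sets $P_i$, we get
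\begin{equation}\label{eq:split}
Lh\le U+\tfrac14\sum_i|P_i|+I .
\end{equation}
It remains to prove that $I\le\cV+12U+25\delta Lh$.

\paragraph{Comparing with a time average:} Fix $0<\eta\le\delta$. A bar denotes convolution in time with the probability density $\kappa(\tau)=\frac\eta2\ee^{-\eta|\tau|}$. Let $q=g-\bar g$, and omit $t$ for now. We have $|q(i)|\le1$, $q(0)=q(2\ell+1)=0$, and $q(i-1)-q(i)=W(i)-\bar W(i)$.

The function $\psi(z)=z|z|$ satisfies $\psi(z)-\psi(z')\ge\frac12(z-z')^2$ for $z\ge z'$. It also satisfies $|\psi(z+\sigma)-\psi(z)|\le2|z||\sigma|+\sigma^2$. Apply the first inequality to $z=q(i-1)+\bar W(i)/2$ and $z'=q(i)-\bar W(i)/2$, and then use the second. This gives
\[
\tfrac12W(i)^2\le\psi(q(i-1))-\psi(q(i))+\big(|q(i-1)|+|q(i)|\big)\bar W(i)+\tfrac12\bar W(i)^2 .
\]
When we sum over $i$, the $\psi$ terms cancel. Substituting $\bar W=\bar X+\bar Y$ and using $\bar W\le1$, we obtain
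\begin{align}
\|X\|^2&\le2\sum_{i\text{ even}}\big(|q(i-1)|+|q(i)|\big)\bar X(i)+\|\bar X\|^2+6\sum_i\bar Y(i)\notag\\
&\le\eta\|q\|^2+\Big(\frac2\eta+1\Big)\|\bar X\|^2+6\sum_i\bar Y(i).\label{eq:pointwise}
\end{align}
The last step uses $2zz'\le\eta z^2+z'^2/\eta$ and the disjointness of the pairs $\{i-1,i\}$ with $i$ even.

We now integrate \eqref{eq:pointwise} over $[0,L]$. Since $\int\kappa^2=\eta/4$ and $|P_i|\le1$, Young's inequality and Cauchy--Schwarz give
\[
\int\bar X_t(i)^2\,dt\le\frac\eta4\Big(\int X_t(i)\,dt\Big)^2\le\frac\eta4\int X_t(i)^2\,dt .
\]
Next consider $\int_0^L\sum_i\bar Y_t(i)\,dt$. The values of $Y$ at times in $[0,L]$ contribute at most $U$. Those at other times contribute $h(1-\ee^{-\eta L})/\eta\le h\sqrt{L/\eta}$. Moving $I/2$ to the left side and using $\eta I\le\delta Lh$, we conclude that
\begin{equation}\label{eq:eta}
\tfrac12I\le\eta\int_\R\|q_t\|^2dt+\tfrac14\delta Lh+6U+6h\sqrt{L/\eta}.
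\end{equation}

\paragraph{Averaging over the scale:} For independent copies $\mathbf z,\mathbf z'$ of a random vector and a fixed vector $z$, we have $\|z-\E\mathbf z\|^2=\E\|z-\mathbf z\|^2-\frac12\E\|\mathbf z-\mathbf z'\|^2$. Apply this to $q_t=g_t-\bar g_t$ and integrate over $t$:
\[
\int_\R\|q_t\|^2dt=\iint\big(\kappa-\tfrac12\kappa*\kappa\big)(t-t')\,\|g_t-g_{t'}\|^2\,dt\,dt' .
\]
Since $(\kappa*\kappa)(\tau)=\frac\eta4(1+\eta|\tau|)\ee^{-\eta|\tau|}$, the kernel here is $\frac\eta8(3-\eta|\tau|)\ee^{-\eta|\tau|}$. It takes negative values, so we cannot yet replace $g$ by $f$. However, averaging over a uniform $\eta\in(0,\delta]$ gives a positive kernel:
\[
\frac1\delta\int_0^\delta\frac{\eta^2}8(3-\eta|\tau|)\ee^{-\eta|\tau|}\,d\eta=\frac{\delta^2}8\ee^{-\delta|\tau|}.
\]
Fubini's theorem applies because $\int\|g_t-g_{t+\tau}\|^2dt$ is at most a constant times $|\tau|$. Hence the first term on the right of \eqref{eq:eta} has average at most $\cV/2$. The average of $\sqrt{L/\eta}$ is $2\sqrt{L/\delta}=2\delta L$. Averaging \eqref{eq:eta} therefore gives $I\le\cV+12U+25\delta Lh$, as required.
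\end{proof}

\subsection{Progress in a Phase}

Let $H_j$ be the graph $H$ at the end of phase $j$, and define the potential
\[
\Gamma_j=s_j\mu-\Phi_{s_j}(H_j).
\]
Let $\Pi_j$ be $1/m$ times the number of pairs consisting of a stage of phase $j$ and an edge of $M^*$ pushed in it. Claim~\ref{clm:pushed} gives $\sum_j\Pi_j\le\mu$.

\begin{lemma}\label{lem:warm}
$\Gamma_0\le-\mu/4+2\delta(\mu+\cE_0)$.
\end{lemma}

\begin{proof}
Phase $0$ has $L_0m$ stages, and the violations of $M^*$ in these stages sum to at most $m(\mu+\cE_0)$. So the exact cover $y$ of some stage has total violation at most $(\mu+\cE_0)/L_0$ on $M^*$. For $uv\in M^*$ and $\sigma=y_u+y_v$, the two endpoints contribute at least
\[
s_0\sigma+\tfrac14\sigma^2\ge s_0+\tfrac14-(s_0+\tfrac12)(1-\sigma)_+
\]
to $F_{s_0}(y)$. Sum over $M^*$, and use $\Phi_{s_0}(H_0)\ge F_{s_0}(y)$ and $(s_0+\frac12)/L_0\le2\delta$.
\end{proof}

\begin{lemma}\label{lem:phase}
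For $j\ge1$,
\[
\Gamma_j-\Gamma_{j-1}\le\frac{\Pi_j}4+13\cE_j+\frac{13L^2}{\delta s_j^2}\,\mu .
\]
\end{lemma}

\begin{proof}
Write $s=s_j$ and $\Theta=\Phi_s(H_j)-\Phi_s(H_{j-1})$. Assign consecutive time intervals of length $1/m$ in $[0,L)$ to the stages of the phase. Let $y_t$ be the exact cover at time $t$, and extend it to $\R$ by its first and last values. In particular, $y_0$ is the $s$-cover of $H_{j-1}$.

The function $\phi(t)=F_s(y_t)$ is nondecreasing, with total increase at most $\Theta$. By \eqref{eq:kkt}, $\|y_t-y_{t'}\|^2\le2|\phi(t)-\phi(t')|$. Since $\int|\phi(t+\tau)-\phi(t)|\,dt\le|\tau|\Theta$, we get
\begin{equation}\label{eq:movement}
\frac{\delta^2}4\iint\ee^{-\delta|t-t'|}\|y_t-y_{t'}\|^2\,dt\,dt'\le\Theta .
\end{equation}

\paragraph{The paths:} Take $x$ and $\xi$ from Lemma~\ref{lem:kkt} for $y_0$. By Proposition~\ref{prop:konig}, there is a random matching $M\subseteq H_{j-1}$ with marginals $x/(s+1)$. A vertex $v$ is free in $M$ with probability $(1-y_0(v)+\xi_v)/(s+1)$. Choose $\mu-|M|$ vertex-disjoint augmenting paths for $M$ in $M\triangle M^*$.

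For such a path $v_1,\dots,v_{2\ell}$, define
\[
f_t(i)=\begin{cases}1-y_t(v_i)&\text{for odd }i\le2\ell,\\ y_t(v_i)&\text{for even }i\ge2,\end{cases}
\qquad a=1-y_0(v_1),\qquad b=y_0(v_{2\ell}).
\]
For even $i$, the quantity $(f_t(i-1)-f_t(i))_+$ is the violation of the edge $v_{i-1}v_i\in M^*$. Let $P_i$ be the set of times at which this edge is pushed. Then $|P_i|\le1$ by Claim~\ref{clm:pushed}. For odd $i$, the difference $f_t(i-1)-f_t(i)$ is either $y_t(u)+y_t(v)-1\ge0$ for an edge $uv\in M$, or $y_t(v)-y_0(v)$ for an endpoint $v$ of the path.

\paragraph{Summing over the paths:} Apply Lemma~\ref{lem:path} to every path. All edges of $M$ are tight for $y_0$, so
\[
\sum_{\text{paths}}(a-b)\ge\mu-|M|-\sum_{v\text{ free}}y_0(v)=\mu-|y_0| .
\]
The measures $|P_i|$ sum to at most $\Pi_j$. The quantities $\cV$ sum to at most $\Theta$ by \eqref{eq:movement}. Even indices contribute at most $\cE_j$ to the sum of the quantities $U$. At a fixed time $t$, the expected contribution of odd indices, over the choice of $M$, is at most
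\[
\frac1{s+1}\Big[\sum_{uv}x_{uv}\big(y_t(u)+y_t(v)-1\big)+\sum_v\xi_vy_t(v)+\sum_{v\in V(M^*)}|y_t(v)-y_0(v)|\Big]\le\frac{\Theta+2\sqrt{\mu\Theta}}{s}.
\]
Here \eqref{eq:kkt} bounds the first two sums together by $\Theta$, and with Cauchy--Schwarz it bounds the third by $\sqrt{2\mu}\sqrt{2\Theta}$. Since $L/s\le\delta$,
\[
\frac Ls\big(\Theta+2\sqrt{\mu\Theta}\big)\le2\delta\Theta+\frac{L^2\mu}{\delta s^2}.
\]
Taking the expectation over $M$, we obtain
\[
(1-25\delta)L(\mu-|y_0|)\le(1+26\delta)\Theta+\frac{\Pi_j}4+13\cE_j+\frac{13L^2\mu}{\delta s^2}.
\]
After division by $1+26\delta$, this shows that $\theta L(\mu-|y_0|)-\Theta$ is at most the right side in the lemma. Finally,
\[
\Phi_s(H_j)=\Theta+F_{s_{j-1}}(y_0)+\theta L|y_0|\ge\Theta+\Phi_{s_{j-1}}(H_{j-1})+\theta L|y_0| ,
\]
so $\Gamma_j-\Gamma_{j-1}\le\theta L(\mu-|y_0|)-\Theta$.
\end{proof}

We can now prove the two remaining theorems.

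\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\sum_{j\ge1}L^2/s_j^2\le L/(\theta s_0)\le2\delta^2$. Lemmas~\ref{lem:warm} and~\ref{lem:phase} therefore give
\[
\Gamma_J\le-\frac\mu4+\frac14\sum_j\Pi_j+28\delta\mu+13\cE\le28\delta\mu+13\cE .
\]
On the other hand, \eqref{eq:phi} gives $\Gamma_J\ge s_J(\mu-\mu(H_J))-\mu/2$. Since $s_J\ge(\frac12+30\delta)/\eps$,
\[
\mu-\mu(H_J)\le\frac{(\frac12+28\delta)\mu+13\cE}{s_J}\le(1-\delta)\eps\mu+13\cE .
\]

Run the LCA of Proposition~\ref{prop:fpv} on $H_J$ with $\zeta=1/\Lambda$ and independent randomness, and let $\widehat M$ be its matching. By Lemma~\ref{lem:error}, the nonnegative variable $13\cE+\mu(H_J)-|\widehat M|$ has expectation $o(1)\mu$. By Markov's inequality, it is at most $\delta\eps\mu$ with probability $1-o(1)$. In that case $|\widehat M|\ge(1-\eps)\mu$.

One invocation reads $(d+\Lambda)^{O(\Lambda^2)}=\Delta^{o(1)}$ adjacency lists of $H_J$. By Lemma~\ref{lem:cost}, it makes at most $\Delta^{c+3}$ queries to $G$ when $\Delta$ is large. The theorem follows from \eqref{eq:c}.
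\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lower} with $k+1=\lfloor\frac1{4\eps}+\frac14\rfloor>\frac1{4\eps}-\frac34$. For large $\Delta$, this gives the lower bound for additive LCAs and estimators. Since $\mu(G)\le n/2$, a $(1-\eps,0)$-approximation is a $(1,\eps n/2)$-approximation. The same argument with $\eps/2$ thus gives the multiplicative lower bound. In both cases $2k+4\le1/\eps+3$, as needed.

The two upper bounds for LCAs follow from Theorem~\ref{thm:upper} with accuracies $2\eps$ and $\eps$. For size estimation, use accuracy $2\eps(1-\eps)$. Sample $O(\eps^{-4})$ vertices to estimate the size of the resulting matching within $\eps^2n/2$, and subtract $\eps^2n/2$. With probability at least $0.9$, the result lies in $[\mu(G)-\eps n,\mu(G)]$. Since $\frac1{4\eps(1-\eps)}\le\frac1{4\eps}+1$, the exponent is as claimed.
\end{proof}

\end{document}
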